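# Split Eichler orders via Riemann–Roch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arenas-Carmona proved that, on a curve over a finite field, the non-split Eichler orders of level $D$ form finitely many conjugacy classes if and only if $D$ is multiplicity free. We give a short proof that uses only the Riemann–Roch theorem and $2\times2$ matrices. The same method proves, over any field, his classification of the levels on $\mathbb P^1$ for which every Eichler order splits.

## 1. Introduction

Let $X$ be a smooth irreducible projective curve with full constant field $k$, function field $K$ and genus $g$. An *Eichler order* is an intersection of two maximal $\mathcal O_X$-orders in $M_2(K)$. Its *level* is an effective divisor, recalled in §2.

An Eichler order is *split* if it is $\mathrm{GL}_2(K)$-conjugate to an order
$$\begin{pmatrix}\mathcal O_X&\mathcal L_1\\ \mathcal L_2&\mathcal O_X\end{pmatrix}$$
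with $\mathcal L_1,\mathcal L_2$ invertible. Equivalently, it has a global section that is an idempotent other than $0$ and $1$. Splitting means that the two rank two bundles defining the order are diagonalized by a common basis.

**Theorem A.** *Let $k$ be finite and let $D$ be an effective divisor on $X$. The non-split Eichler orders of level $D$ form finitely many conjugacy classes if and only if $D$ is multiplicity free.*

**Theorem B.** *Let $k$ be any field and let $D$ be an effective divisor on $X=\mathbb P^1_k$. Every Eichler order of level $D$ is split if and only if $D\le P_1+P_2$ for two distinct points $P_1,P_2$ of degree one.*

### Previous work

For finite $k$, both theorems are due to Arenas-Carmona [1], and they were published in joint work with Bravo [2]. These papers contain the only proofs of the full statements that I know. They use quotients of Bruhat–Tits trees, organized by spinor genera.

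- Finiteness is proved by induction on the number of points of $D$, starting from Serre's structure theorem for the quotient graph [11, Ch. II, Th. 9].
- Infinitude is deduced from the shape of the cusps of that graph.
- Theorem B uses several explicit quotient graphs, with separate arguments for the levels $2P$, $P_1+P_2+P_3$, and $P$ with $\deg P>1$.

Finer descriptions of the cusps at arbitrary level appear in [5] and [8].

The "if" directions have close relatives in the theory of parabolic bundles, since an Eichler order of multiplicity-free level is the endomorphism sheaf of a rank two quasi-parabolic bundle. Schiffmann [10, §7.1] notes that Harder–Narasimhan filtrations give finiteness for geometrically indecomposable quasi-parabolic bundles of fixed rank, degree and type. Letellier [9, Th. 2.2.3] proves this on $\mathbb P^1$ by splitting the bundle and then interpolating an endomorphism at the marked points. The recent treatment of maximal orders in [3, Lemma 6.10] also uses Harder–Narasimhan slopes. Carlsson and Mellit [6, Prop. 5.5] split parabolic bundles with two marked points on $\mathbb P^1$ by a homological argument with a maximal line subbundle. These results hold in every rank, whereas Theorems A and B concern rank two.

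### What is new

The contribution is the proof, which uses none of the results above. It makes three simplifications.

1. **One splitting lemma gives both "if" directions.** It constructs the idempotent directly, at all points at once. There is no induction on $D$, and no need to split a bundle first and then adjust the splitting at the marked points.
2. **Finiteness needs no reduction theory.** After a twist, the global sections of a bundle span either a line or the plane. In the first case the order splits. In the second it lies in an explicit finite list. This replaces Serre's theorem in [1, 2]. It also avoids the ingredients of the Harder–Narasimhan approach: maximal subbundles, boundedness of semistable bundles, and finiteness of the class number and of extension groups.
3. **One congruence gives both "only if" directions.** In Theorem B, a single test order replaces the three cases.

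The proof also yields Theorem B, and the "only if" direction of Theorem A, over every field.

The underlying tools are classical. Splitting by the vanishing of an $H^1$ goes back to Grothendieck [7] and Atiyah [4]. Presenting a bundle as a lattice containing the trivial one is Weil's idea of matrix divisors [13]. The dimension count in §5 is a version of the familiar Euler form argument for producing endomorphisms.

## 2. Notation and standard facts

Write $\mathcal O=\mathcal O_X$. For a closed point $P$, let $\mathcal O_P\subset K$ be its local ring and $\pi=\pi_P$ a uniformizer. Vectors are columns, although we print them as rows. Let $e_1,e_2$ be the standard basis of $K^2$, and put
$$N=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$

A *lattice* $\Lambda$ in a finite-dimensional $K$-space $V$ is a vector bundle with generic fibre $V$. Equivalently, it is a family of full $\mathcal O_P$-lattices $\Lambda_P\subset V$, almost all spanned by one fixed basis. Its global sections form the $k$-space $H^0(\Lambda)=\bigcap_P\Lambda_P$, of finite dimension $h^0(\Lambda)$. Its degree is the degree of its top exterior power. The lattices in $K$ are the sheaves $\mathcal O(A)$, for divisors $A$, and we write $\Lambda(A)=\mathcal O(A)\Lambda$. A vector of $\Lambda_P$ is *primitive* if it is not in $\pi\Lambda_P$.

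We use the following textbook facts of Riemann–Roch theory.

- **(R1)** A lattice of rank $r$ satisfies $h^0(\Lambda)\ge\deg\Lambda+r(1-g)$.
- **(R2)** If $h^0(\mathcal O(A))>0$, then $h^0(\mathcal O(A))\le\deg A+1$.
- **(R3)** Let $\deg B>2g-2$. Given elements $a_P\in K$, almost all zero, there is an $a\in K$ with $a-a_P\in\mathcal O(B)_P$ for every $P$.

Statement (R3) is the vanishing of $H^1(\mathcal O(B))$. For rank one, see [12, §§1.4–1.5]. Statement (R1) in higher rank follows because rank, degree and Euler characteristic are additive in exact sequences.

### Eichler orders in coordinates

The maximal orders of $M_2(K)$ are the sheaves $\mathcal End(\Lambda)$, for lattices $\Lambda$ in $K^2$. Replacing $\Lambda$ by a twist $\Lambda(A)$ does not change this sheaf. An Eichler order therefore has the form
$$\mathcal E=\mathcal End(\Lambda)\cap\mathcal End(\Lambda').$$

By the elementary divisor theorem, $\Lambda_P$ has a basis $w_P,z_P$ such that $\pi^{r_P}w_P,\ \pi^{r_P+n_P}z_P$ is a basis of $\Lambda'_P$, with $n_P\ge0$. Almost all $r_P$ and $n_P$ vanish. The *level* of $\mathcal E$ is $D=\sum n_PP$. It is *multiplicity free* if every $n_P\le1$.

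After twisting $\Lambda'$ by $\sum r_PP$, we may and always do assume that
$$\Lambda'_P=\mathcal O_Pw_P+\pi^{n_P}\Lambda_P,\qquad\text{so that}\qquad \Lambda(-D)\subseteq\Lambda'\subseteq\Lambda. \tag{1}$$
Conversely, any lattice $\Lambda$, with any primitive vectors $w_P$ at the points of $D$, defines an Eichler order of level $D$ through (1).

In the basis $w_P,z_P$ we have
$$\mathcal E_P=\begin{pmatrix}\mathcal O_P&\mathcal O_P\\ \pi^{n_P}\mathcal O_P&\mathcal O_P\end{pmatrix}. \tag{2}$$
If $\Lambda_P=\mathcal O_P^2$ and $u\in M_2(\mathcal O_P)$, the lower left entry of $u$ in this basis is a unit times $\det(w_P,uw_P)$. In that situation,
$$u\in\mathcal E_P\iff\det(w_P,uw_P)\equiv0\pmod{\pi^{n_P}}. \tag{3}$$

Finally, write $\Lambda\cap Ke_1=\mathcal O(A)e_1$, and let $\mathcal O(C)$ be the image of $\Lambda$ under the second coordinate. Then
$$\deg\Lambda=\deg A+\deg C,\qquad \mathcal O(A-C-D)\,N\subseteq\mathcal E. \tag{4}$$
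The inclusion holds because these matrices map $\Lambda$ into $\mathcal O(A-D)e_1\subseteq\Lambda(-D)\subseteq\Lambda'$, and so preserve both $\Lambda$ and $\Lambda'$.

## 3. The splitting lemma

**Lemma.** *Let $\mathcal E$ be an Eichler order of multiplicity-free level. Suppose that $\mathcal O(B)\nu\subseteq\mathcal E$ for a nonzero nilpotent $\nu\in M_2(K)$ and a divisor $B$ with $\deg B>2g-2$. Then $\mathcal E$ is split.*

*Proof.* Let $\ell$ be the line $\ker\nu=\operatorname{im}\nu$, and fix a projection $p$ of $K^2$ onto $\ell$. The projections onto $\ell$ are exactly the matrices $p+a\nu$ with $a\in K$.

Every $\mathcal E_P$ contains one of them. Indeed, in the basis of (2), the line $\ell$ is spanned either by $(c,1)$ with $c\in\mathcal O_P$, or by $(1,c)$ with $c\in\pi\mathcal O_P$. Accordingly,
$$\begin{pmatrix}0&c\\0&1\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}1&0\\c&0\end{pmatrix}$$
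is a projection onto $\ell$. It lies in $\mathcal E_P$ because $n_P\le1$.

So choose $a_P\in K$ with $p+a_P\nu\in\mathcal E_P$. Since $p\in\mathcal E_P$ for almost all $P$, we can take almost all $a_P$ to be zero. Let $a$ be given by (R3). Then
$$p+a\nu=(p+a_P\nu)+(a-a_P)\nu\in\mathcal E_P\qquad\text{for every }P.$$
Thus $p+a\nu$ is a global idempotent of rank one. ∎

## 4. Proof of Theorem A

### Multiplicity-free levels

Let $D$ be multiplicity free and fix a closed point $Q$. Let $\mathcal E$ be an Eichler order of level $D$, defined by $\Lambda'\subseteq\Lambda$ as in (1). Twisting both lattices by $mQ$ preserves $\mathcal E$ and adds $2m\deg Q$ to $\delta=\deg\Lambda$. We may therefore assume that
$$\deg D+6g\ \le\ \delta\ <\ \deg D+6g+2\deg Q. \tag{5}$$
By (R1), $h^0(\Lambda)\ge\delta+2-2g>0$. So the $K$-span of $H^0(\Lambda)$ is either a line or $K^2$.

*Case 1: the sections span a line.* After conjugation, this line is $Ke_1$. In the notation of (4), we then have $h^0(\mathcal O(A))=h^0(\Lambda)$, so (R2) gives $\deg A\ge\delta+1-2g$. Hence
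$$\deg(A-C-D)=2\deg A-\delta-\deg D\ \ge\ \delta+2-4g-\deg D\ \ge\ 2g+2.$$
By (4) and the Lemma, $\mathcal E$ is split.

*Case 2: the sections span $K^2$.* After conjugation, $e_1$ and $e_2$ are sections, so $\mathcal O^2\subseteq\Lambda$. The determinant identifies $\bigwedge^2\Lambda$ with a lattice $\mathcal O(F)$ in $K$, where $\deg F=\delta$. The divisor $F$ is effective because $\det(e_1,e_2)=1$. The coordinates of any $x\in\Lambda_P$ are $\det(x,e_2)$ and $\det(e_1,x)$, so they lie in $\mathcal O(F)_P$. Together with (1), this gives
$$\mathcal O(-D)^2\subseteq\Lambda'\subseteq\Lambda\subseteq\mathcal O(F)^2.$$

Since $k$ is finite, only finitely many effective divisors $F$ have degree in the range (5). For each of them, the torsion module $\mathcal O(F)^2/\mathcal O(-D)^2$ is finite, which leaves finitely many pairs $(\Lambda,\Lambda')$. Every non-split order of level $D$ is conjugate to the order of one of these pairs.

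### Levels with a repeated point

Suppose that $D\ge2P$, and fix a closed point $Q\ne P$. For $m\ge1$, let $\mathcal E_m$ be the Eichler order of level $D$ defined by
$$\Lambda=\mathcal O(mQ)e_1\oplus\mathcal Oe_2,\qquad w_P=(1,\pi),$$
with arbitrary primitive vectors at the other points of $D$.

Since $H^0(\mathcal O(-mQ))=0$, every global section of $\mathcal E_m$ has the form
$$u=\begin{pmatrix}a&b\\0&c\end{pmatrix},\qquad a,c\in k,\quad b\in H^0(\mathcal O(mQ))\subset\mathcal O_P.$$
By (3),
$$\det(w_P,uw_P)=(c-a)\pi-b\pi^2\equiv0\pmod{\pi^2}.$$
The constant $c-a$ therefore vanishes, so the two eigenvalues of $u$ are equal. A nontrivial idempotent has eigenvalues $0$ and $1$. Hence $\mathcal E_m$ is not split.

By (4) and (R1), $h^0(\mathcal E_m)\ge h^0(\mathcal O(mQ-D))\to\infty$ as $m\to\infty$. Conjugate orders have the same $h^0$, so the $\mathcal E_m$ represent infinitely many conjugacy classes. ∎

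## 5. Proof of Theorem B

### Sufficiency

Suppose that $D\le P_1+P_2$, with $P_1\ne P_2$ of degree one. Let $\mathcal E$ have level $D$, and keep the notation of (1). The lattice $\mathcal End(\Lambda)=\Lambda^\vee\otimes\Lambda$ has rank $4$ and degree $0$, so $h^0(\mathcal End(\Lambda))\ge4$ by (R1).

Let $\bar w_i$ be the image of $w_{P_i}$ in the fibre $\Lambda_{P_i}/\pi\Lambda_{P_i}\cong k^2$. For a global endomorphism $u$ of $\Lambda$, the requirements
$$u\bar w_1=0,\qquad u\bar w_2\in k\bar w_2$$
amount to three homogeneous linear equations over $k$. So they have a solution $u\ne0$, and $u\in H^0(\mathcal E)$ by (1).

The trace $\tau$ and the determinant of $u$ are regular everywhere, hence constant. The determinant vanishes at $P_1$, so it is zero. By Cayley–Hamilton, $u^2=\tau u$.

If $\tau\ne0$, then $u/\tau$ is a global idempotent of rank one. If $\tau=0$, the Lemma applies with $\nu=u$ and $B=0$, since $g=0$. In both cases $\mathcal E$ is split.

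### Necessity

Write $K=k(t)$. Consider the Eichler order of level $D$ defined by $\Lambda=\mathcal O^2$ and the homogeneous coordinates of $\mathbb P^1$:
$$w_P=(t,1)\quad(P\ne\infty),\qquad w_\infty=(1,t^{-1}).$$
Suppose that it is split. It then has a rank one idempotent section $p\in H^0(\mathcal End(\mathcal O^2))=M_2(k)$.

Consider the binary quadratic form $f(x)=\det(x,px)$. In an eigenbasis of $p$ over $k$, this form is a nonzero constant times the product of the two coordinates. Its divisor of zeros on $\mathbb P^1$ is therefore $P_1+P_2$, for two distinct points of degree one.

The multiplicity of any point $P$ in this divisor is $\operatorname{ord}_Pf(w_P)$, which is at least $n_P$ by (3). Hence $D\le P_1+P_2$. ∎
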